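\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dst}{\mbox{DST}\xspace}
\newcommand{\tdst}{\mbox{$2$-DST}\xspace}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\head}{\mathrm{head}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\Greedy}{\mathrm{Greedy}}

\title{Halving the Damage of a Failure:\\
A Short Reduction from Two-Connected Directed Steiner Tree\\
to Directed Steiner Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A directed network survives the failure of any one edge if every terminal has
two edge-disjoint paths from the root. Finding the cheapest such network is the
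2-Connected Directed Steiner Tree problem (\tdst). For $n$ vertices, $h$
terminals and any $D\in[\log_2 h]$, Grandoni and Laekhanukit [STOC'17] gave a
randomized $O(D^3\log D\cdot h^{2/D}\log n)$ approximation in time $n^{O(D)}$.
Their proof rounds a linear program that encodes an embedding of two divergent
trees into a shallow tree.

We give a short combinatorial proof of their theorem. We show that one ordinary
Directed Steiner Tree (\dst) computation, on an instance whose optimum is at
most three times the \tdst optimum, halves a given bound on the number of
terminals that a single failure can disconnect. Hence any $\alpha$
approximation for \dst gives an $O(\alpha\log h)$ approximation for \tdst. The
classical greedy algorithm for \dst then yields a deterministic algorithm with
the better ratio $O(D^2h^{1/D}\log^2 h)$, in time $n^{O(D)}$. The proof uses no
linear programming, randomization or divergent trees.
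\end{abstract}

\section{Introduction}\label{sec:intro}

Survivable network design asks for cheap networks that stay connected when some
of their links fail. In undirected graphs, arbitrary edge-connectivity
requirements can be met within a factor $2$ of the optimum \cite{J01}. Directed
graphs with Steiner vertices are much harder, and the following problem is the
first case in which a failure has to be tolerated.

\begin{definition}
An instance of \emph{2-Connected Directed Steiner Tree} (\tdst) consists of a
directed graph $G=(V,E)$ on $n$ vertices, costs $c_e\ge0$ on the edges, a root
$r$, and a set $S\subseteq V-\{r\}$ of $h$ terminals. A solution is a set
$H\subseteq E$ that contains two edge-disjoint $r,t$-paths for every $t\in S$.
The objective is to minimize $c(H)=\sum_{e\in H}c_e$.
\end{definition}

Asking for one path per terminal gives the \emph{Directed Steiner Tree} problem
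(\dst). The variant of \tdst with internally vertex-disjoint paths reduces to
the one above by the usual splitting of vertices, which keeps $h$ and doubles
$n$. So we only discuss edge-disjoint paths.

Grandoni and Laekhanukit \cite{GL17} gave the first non-trivial approximation
for \tdst in general graphs, answering a question of Feldman, Kortsarz and
Nutov \cite{FKN12}. Their main theorem states that, for every $D\in[\log_2h]$,
there is a randomized $O(D^3\log D\cdot h^{2/D}\log n)$ approximation that runs
in time $n^{O(D)}$.

\subsection{Our Results and Techniques}

We give a simpler proof of that theorem, in a slightly stronger form.

\begin{theorem}\label{thm:main}
For every $D\in[\log_2h]$, \tdst has a deterministic
$O(D^2h^{1/D}\log^2h)$ approximation algorithm with running time $n^{O(D)}$.
\end{theorem}

Since $\ln h=D\ln h^{1/D}\le Dh^{1/D}$ and $h\le n$, this ratio is
$O(D^3h^{2/D}\log n)$. Thus Theorem~\ref{thm:main} implies the theorem of
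\cite{GL17} for every $D$. It follows from a black-box reduction.

\begin{theorem}\label{thm:reduction}
Let $\mathcal A$ be an $\alpha$ approximation algorithm for \dst instances with
at most $h$ terminals and at most $(h+2)n+1$ vertices. Then \tdst can be
approximated within a factor $(3\lfloor\log_2h\rfloor+4)\,\alpha$, using at
most $\lfloor\log_2h\rfloor+2$ calls to $\mathcal A$ and deterministic
polynomial time.
\end{theorem}

For $\mathcal A$ we take the recursive greedy algorithm of Charikar et al.,
whose guarantee is as follows. Appendix~\ref{sec:dst} contains a short proof of
it, so the only result that this paper uses without proof is Menger's theorem.

\begin{theorem}[\cite{CCC99,HRZ01,Z97}]\label{thm:dst}
For all integers $D\ge1$ and $h\ge2$, \dst with $N$ vertices and at most $h$
terminals has a deterministic $O(D^2h^{1/D}\log h)$ approximation algorithm
with running time $(hN)^{O(D)}$.
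\end{theorem}

Theorems~\ref{thm:reduction} and~\ref{thm:dst} together give
Theorem~\ref{thm:main}. Using the algorithm of \cite{GLL19} or \cite{GN22} as
$\mathcal A$ instead gives an $O(\log^3h/\log\log h)$ approximation for \tdst
in quasi-polynomial time.

The reduction starts from a \dst solution and adds edges in rounds. Suppose
that no failure disconnects more than $L$ terminals, and call an edge
\emph{heavy} if its failure disconnects more than $L/2$. The heavy edges form
chains, and different chains cut off disjoint parts of the current solution. To
replace $L$ by $L/2$, it suffices to protect the terminals at the far end of
each chain against the edges of that chain.

For one chain this is an augmenting path problem. All of these terminals have
the same residual graph, so a directed Steiner tree in that graph protects them
all. With many chains there is one more point to handle. A path that protects
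one chain may start in the part cut off by another, so it has to remember where
it started. We record this by using one copy of $G$ for each possible starting
part. An optimal solution needs each of its edges in only two of these copies,
because among two different starting parts, one is always usable.

\subsection{Related Work}

The closest work is \cite{GL17}, which is the only earlier proof for general
graphs that we know of. It applies the divergent trees theorem \cite{GT16} and
height reduction \cite{HRZ01,Z97} to an optimal solution, and describes the
result by a linear program with three families of flows. The program is rounded
by the group Steiner algorithm of \cite{GKR00}, followed by repeated sampling
of paths. In our proof, height reduction appears only inside the \dst
algorithm, and the other ingredients are not needed.

\dst has no $\log^{2-\varepsilon}n$ approximation unless NP has
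quasi-polynomial Las Vegas algorithms \cite{HK03}. For connectivity $k$ there
are strong hardness results \cite{LCLZ22}, and algorithms for shallow instances
\cite{L16}, quasi-bipartite graphs \cite{CLWZ20,N20}, and graphs whose
terminals have no outgoing edges \cite{CKN24}. The last three papers also
augment a solution in steps. They measure progress by the number of minimal
deficient sets, while we use the largest number of terminals behind one edge.

Several of our tools are standard. Lemma~\ref{lem:nested} is a basic fact about
dominators (see, e.g., \cite{GILP14}). Chains of heavy edges come from the idea
of heavy paths \cite{ST83}. Our back edges play the role of reversed edges in a
residual graph, and related zero-cost edges are used in \cite{CKN24}. Keeping
two sources per vertex is in the spirit of low-high orders \cite{GT16} and of
fault-tolerant reachability subgraphs \cite{BCR16}. Our contribution is to
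combine these tools into the reduction.

\paragraph{Notation.}
We identify subgraphs with their edge sets. For $H\subseteq E$, let $R(H)$ be
the set of vertices reachable from $r$ in $H$. We assume that $h\ge2$ and that
the instance is feasible. We fix an optimal solution $H^*$ and write
$\opt=c(H^*)$. The \emph{load} of an edge $e\in E$ in $H$ is the number of
terminals outside $R(H-e)$. Adding edges to $H$ never increases a load. By
Menger's theorem, $H$ is feasible if and only if all loads are zero.

\section{Grouping Heavy Edges into Chains}\label{sec:chains}

Fix a set $H\subseteq E$ with $S\subseteq R(H)$. The \emph{shadow} of an edge
$e$ is
\[
U(e)=R(H)-R(H-e),
\]
so the load of $e$ is $|S\cap U(e)|$. If $U(e)\ne\emptyset$, then $e\in H$ and
$\head(e)\in U(e)$, since otherwise deleting $e$ would not change $R(H)$.

\begin{lemma}\label{lem:nested}
If the shadows of two distinct edges intersect, then the edges can be named $e$
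and $f$ so that $\tail(f)\in U(e)$ and $U(f)\subseteq U(e)$.
\end{lemma}
\begin{proof}
Let $P$ be a simple path in $H$ from $r$ to a vertex $v$ in both shadows. It
uses both edges. Call the earlier one $e$ and the later one $f$. If $\tail(f)$
were reachable in $H-e$, we could continue along $P$ and reach $v$ in $H-e$. So
$\tail(f)\in U(e)$. Hence no path from $r$ in $H-e$ uses $f$, which gives
$R(H-e)\subseteq R(H-f)$, that is, $U(f)\subseteq U(e)$.
\end{proof}

Now suppose that all loads in $H$ are at most $L$, where $L>0$. Let $F$ be the
set of \emph{heavy} edges, namely those of load greater than $L/2$.

\begin{lemma}\label{lem:chains}
In polynomial time we can find a partition of $F$ into \emph{chains}
$F_1,\dots,F_k$, where $k\le h$, pairwise disjoint sets
$U_1,\dots,U_k\subseteq R(H)-\{r\}$, and sets $S_1,\dots,S_k$ of more than
$L/2$ terminals each, such that
\begin{equation}\label{eq:chain}
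S_j\cup\{\head(e)\}\;\subseteq\;U(e)\;\subseteq\;U_j
\qquad\text{for all $j$ and all $e\in F_j$.}
\end{equation}
\end{lemma}
\begin{proof}
Let $U_1,\dots,U_k$ be the distinct inclusion-maximal shadows of heavy edges.
They are disjoint by Lemma~\ref{lem:nested}, and each contains a terminal, so
$k\le h$. Let $F_j$ consist of the heavy edges whose shadows lie in $U_j$. Each
of these shadows contains more than $L/2$ of the at most $L$ terminals of
$U_j$. So any two of them intersect, and by Lemma~\ref{lem:nested} they are
nested. Let $S_j$ be the set of terminals in the smallest one.
\end{proof}

\section{An Auxiliary \dst Instance}\label{sec:aux}

Given $H$ and $L$ as above, we define a \dst instance $\mathcal I(H,L)$. Put
$U_0=\{r\}$. The graph consists of a new root $s$ and $k+2$ disjoint copies of
$G-F$, in which every edge keeps its cost. The copies are the \emph{entry
layers} $0,1,\dots,k$ and the \emph{main layer}. We write $v^i$ for the copy of
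$v$ in entry layer $i$, and $\hat v$ for its copy in the main layer. We add
three kinds of edges of cost zero.
\begin{enumerate}\itemsep0pt
\item A \emph{source edge} $s\to u^i$, for every $0\le i\le k$ and every
$u\in U_i$.
\item A \emph{switch edge} $v^i\to\hat v$, for every $0\le i\le k$ and every
$v\in U_j$ with $j\notin\{0,i\}$.
\item A \emph{back edge} $\hat y\to\hat x$ of the chain $F_j$, whenever
$x=\head(e)$ and $y=\tail(f)$ for edges $e,f\in F_j$ with $y\in U(e)$.
\end{enumerate}
The terminals are the vertices $\hat t$ with $t\in S_1\cup\dots\cup S_k$. The
instance has at most $h$ terminals and at most $(h+2)n+1$ vertices.

Intuitively, a path can enter the main layer only after it has visited two
different sets $U_i$, and no heavy edge cuts off both of them. A back edge
leads from a later point of a chain to an earlier one.

\section{Approximation Algorithm: Halving the Loads}\label{sec:algo}

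Algorithm~\ref{alg:main} solves one auxiliary instance for each value of $L$.

\begin{algorithm}[H]
\caption{Reduction from \tdst to \dst}\label{alg:main}
\begin{algorithmic}[1]
\STATE Run $\mathcal A$ on the \dst instance $(G,c,r,S)$, and let $H$ be its
output.
\FOR{$L=h,\ h/2,\ h/4,\ \dots,\ h/2^{\lfloor\log_2h\rfloor}$}
\STATE Run $\mathcal A$ on $\mathcal I(H,L)$, and let $\hat J$ be its output
(if no edge is heavy, let $\hat J=\emptyset$).
\STATE Let $J$ be the set of edges of $G-F$ that have a copy in $\hat J$, and
set $H:=H\cup J$.
\ENDFOR
\RETURN $H$.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

We analyze one round, assuming that $S\subseteq R(H)$ and that all loads in $H$
are at most $L$. We first bound its cost.

\begin{lemma}\label{lem:cost}
$\mathcal I(H,L)$ has a solution of cost at most $3\,\opt$.
\end{lemma}
\begin{proof}
Let $K=H^*-F$. For $v\in V$, let $I(v)$ be the set of indices $i$ such that $K$
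contains a path, possibly of length zero, from $U_i$ to $v$. Let $\hat K$
consist of
\begin{itemize}\itemsep0pt
\item all source, switch and back edges;
\item the main-layer copy of every edge of $K$;
\item for every edge $uv\in K$ with $I(u)\neq\emptyset$, its copies in the
entry layers $\min I(u)$ and $\max I(u)$.
\end{itemize}
Then $c(\hat K)\le3\,\opt$. We show that $s$ reaches every terminal in
$\hat K$.

Let $i$ be the minimum or the maximum of $I(v)$, and take a path in $K$ from
$U_i$ to $v$. Every vertex $u$ on it satisfies $i\in I(u)\subseteq I(v)$, so
$i$ is also the minimum or the maximum of $I(u)$. Hence $\hat K$ contains the
copy of this path in layer $i$, and $s$ reaches $v^i$. If $I(v)$ contains an
index other than $j$, then its minimum or its maximum differs from $j$. Using a
switch edge, we get:
\begin{equation}\label{eq:enter}
\text{if $v\in U_j$, $j\ge1$, and $I(v)$ contains an index other than $j$, then
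$s$ reaches $\hat v$ in $\hat K$.}
\end{equation}

Fix $t\in S_j$. Let $Y$ be the set of vertices $v$ such that $\hat v$ reaches
$\hat t$ using copies of edges of $K$ and back edges of $F_j$. We claim that
$Y$ meets some $U_i$ with $i\ne j$. Suppose not. Then $r\notin Y$ and $t\in Y$,
so two distinct edges $e,f$ of $H^*$ enter $Y$. No edge of $K$ enters $Y$, so
both are heavy. Their heads lie in $Y$, so both belong to $F_j$ by
\eqref{eq:chain}. Thus $t\in U(e)\cap U(f)$, and by Lemma~\ref{lem:nested} we
may assume that $\tail(f)\in U(e)$. The back edge defined by $e$ and $f$ now
shows that $\tail(f)\in Y$. This contradicts the fact that $f$ enters $Y$.

So there is a path from some $\hat u$, with $u\in U_i$ and $i\neq j$, to
$\hat t$ that uses only copies of edges of $K$ and back edges of $F_j$. Let
$\hat v$ be its first vertex with $v\in U_j$, which exists because $t\in U_j$.
Back edges of $F_j$ start at copies of vertices of $U_j$, so none is used
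before $\hat v$. Therefore $i\in I(v)$. By \eqref{eq:enter}, $s$ reaches
$\hat v$, and hence $\hat t$.
\end{proof}

Next we show that every solution of the auxiliary instance makes progress.

\begin{lemma}\label{lem:halve}
Let $\hat J$ be a solution of $\mathcal I(H,L)$, and let $J$ be the set of
edges of $G-F$ that have a copy in $\hat J$. Then all loads in $H\cup J$ are at
most $L/2$.
\end{lemma}
\begin{proof}
Loads do not increase, so we only need to consider a heavy edge $g\in F_j$. Let
$W=R((H\cup J)-g)$. It suffices to prove that $S_j\subseteq W$. Indeed,
$S_j\subseteq U(g)$, so the load of $g$ then drops by more than $L/2$. We use
two properties of $W$.
\begin{enumerate}\itemsep0pt
\item[(a)] $U_i\subseteq W$ for all $i\ne j$, because $U_i$ lies in $R(H)$ and
is disjoint from $U(g)\subseteq U_j$.
\item[(b)] No edge of $J$ leaves $W$, because $g\notin J$.
\end{enumerate}

Let $t\in S_j$, and take an $s,\hat t$-path in $\hat J$. It takes a source edge
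to some $u^i$, moves within layer $i$ to some $v^i$, switches to $\hat v$, and
then stays in the main layer. Here $u\in U_i$ and $v\in U_{i'}$ with $i'\ne i$.
One of $i,i'$ differs from $j$, so one of $u,v$ lies in $W$ by (a). In both
cases $v\in W$, by (b).

Suppose that $t\notin W$. Then the path has an edge $\hat y\to\hat x$ with
$y\in W$ and $x\notin W$. By (b) this is a back edge. So $x=\head(e)$ and
$y=\tail(f)\in U(e)$ for edges $e,f$ of one chain. As $x\notin W$, this chain
is $F_j$, by (a) and \eqref{eq:chain}.

Let $P$ be a simple $r,t$-path in $H$. It contains $e$ and $f$ by
\eqref{eq:chain}, and it visits $x$ no later than $y$ because $y\in U(e)$.
Since $x\notin W$, the part of $P$ from $r$ to $x$ contains $g$. So the part of
$P$ from $y$ to $t$ avoids $g$. Since $y\in W$, we get $t\in W$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
After the first step of Algorithm~\ref{alg:main}, we have $S\subseteq R(H)$ and
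$c(H)\le\alpha\cdot\opt$, and all loads are at most $h$. By
Lemma~\ref{lem:halve} and induction, the round with parameter $L$ starts with
all loads at most $L$ and ends with all loads at most $L/2$. After the last
round all loads are less than $1$, so $H$ is feasible. By Lemma~\ref{lem:cost},
each of the $\lfloor\log_2h\rfloor+1$ rounds adds cost
$c(J)\le c(\hat J)\le3\alpha\cdot\opt$. The auxiliary instances are built in
polynomial time.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Grandoni and Laekhanukit expected that later improvements for \dst would carry
over to \tdst. Theorem~\ref{thm:reduction} confirms this for every algorithm
for general directed graphs, up to a factor $O(\log h)$. We do not know whether
this loss can be made constant. Our proof also does not extend directly to
connectivity three, since the sets cut off by pairs of edges need not be nested
or disjoint.

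\appendix

\section{The Recursive Greedy Algorithm for \dst}\label{sec:dst}

For completeness we prove the known Theorem~\ref{thm:dst}. The argument is the
recursive greedy method of \cite{CCC99,KP99}, written with a price per terminal
and with height reduction \cite{HRZ01,Z97} built into the induction. Let
$q=\lceil h^{1/D}\rceil$ and $m=2q+1$, and let $d(u,v)$ denote the
shortest-path distance.

\begin{lemma}\label{lem:split}
Let $T$ be an arborescence, let $p\ge1$, and let $Z\subseteq V(T)$ with
$|Z|\le qp$. There are at most $m$ edge-disjoint subarborescences $T_\ell$ of
$T$ and a partition of $Z$ into (possibly empty) sets
$Z_\ell\subseteq V(T_\ell)$ with $|Z_\ell|\le p$.
\end{lemma}
\begin{proof}
Mark the vertices of $Z$. While at least $p/2$ marks remain, choose a deepest
vertex $w$ whose subtree has at least $p/2$ marks. Start a piece with $w$, and
attach the subtrees of its children one at a time until the piece has at least
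$p/2$ marks. Each attached subtree has fewer than $p/2$ marks, so the piece has
at most $p$. Delete the piece except for $w$, and unmark $w$. This happens at
most $2q$ times, and what remains is the last piece.
\end{proof}

Fix a price $\lambda>0$. The procedure $\Greedy_i(v,X)$ returns an edge set $A$
and a set $Y\subseteq X$ of terminals that $v$ reaches in $A$.
\begin{itemize}
\item For $i=0$, let $z$ be a vertex of $X$ nearest to $v$. If $z$ exists and
$d(v,z)\le\lambda$, return a shortest $v,z$-path and $Y=\{z\}$. Otherwise
return $A=Y=\emptyset$.
\item For $i\ge1$, start with $A=Y=\emptyset$ and make $m$ passes over the
vertices $w$ reachable from $v$. In the \emph{trial} of $w$, compute
$(A',Y')=\Greedy_{i-1}(w,X-Y)$. If the \emph{gain}
$i\lambda|Y'|-c(A')-d(v,w)$ is positive, add $A'$ and a shortest $v,w$-path to
$A$, and add $Y'$ to $Y$.
\end{itemize}

\begin{lemma}\label{lem:greedy}
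Let $T$ be an arborescence in the input graph with root $v$, and let
$Z\subseteq X\cap V(T)$ with $|Z|\le q^i$. The output $(A,Y)$ of
$\Greedy_i(v,X)$ satisfies
\[
(i+1)\lambda|Y|-c(A)\;\ge\;\lambda|Z|-(1+im)\,c(T).
\]
\end{lemma}
\begin{proof}
For $i=0$, the left side is nonnegative, and if $Z=\{z\}$ it is at least
$\lambda-d(v,z)\ge\lambda-c(T)$.

For $i\ge1$, apply Lemma~\ref{lem:split} with $p=q^{i-1}$, and let $w_\ell$ be
the root of $T_\ell$. Let $Y$ denote the final output. At the trial of $w_\ell$
in pass $\ell$, all of $Z_\ell-Y$ is still available, and
$d(v,w_\ell)\le c(T)$. By induction, this trial has gain at least
\[
\lambda|Z_\ell-Y|-(1+(i-1)m)\,c(T_\ell)-c(T).
\]
The sum of all positive gains is at most $i\lambda|Y|-c(A)$, and it is at least
the sum of the gains of these at most $m$ trials. Hence
$i\lambda|Y|-c(A)\ge\lambda(|Z|-|Y|)-(1+im)\,c(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dst}]
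Let $T$ be an optimal arborescence, and let $\beta=1+Dm=O(Dh^{1/D})$. Suppose
we know a number $B>0$ with $c(T)\le B\le2c(T)$. While the set $X$ of
unconnected terminals is nonempty, run $\Greedy_D(r,X)$ with
$\lambda=2\beta B/|X|$, buy $A$, and remove $Y$ from $X$. Since
$|X|\le h\le q^D$, Lemma~\ref{lem:greedy} with $Z=X$ gives
$(D+1)\lambda|Y|-c(A)\ge\beta B>0$. So $Y\ne\emptyset$ and
$c(A)\le2(D+1)\beta B\cdot|Y|/|X|$. The fractions $|Y|/|X|$ sum to at most
$1+\ln h$, so the total cost is $O(D^2h^{1/D}\log h)\cdot c(T)$.

To find $B$, let $\Delta$ be the largest distance from $r$ to a terminal, so
that $\Delta\le c(T)\le h\Delta$. If $\Delta=0$, shortest paths are optimal.
Otherwise try $B=2^a\Delta$ for $a=0,\dots,\lceil\log_2h\rceil$, abandon a run
if some $Y$ is empty, and return the cheapest solution found. Each call to
$\Greedy_D$ makes $O((mN)^D)$ recursive calls and $m\le2h+1$, so the running
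time is $(hN)^{O(D)}$.
\end{proof}

\end{document}
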